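# Corks and exotic disks with no equivariant definite filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit cork whose involution extends over no definite 4-manifold $W$ of either sign with $H_1(W;\mathbb Z/2)=0$. No condition is placed on the action on homology. This answers a question of Alfieri, Dai, Mallick and Taniguchi. We deduce that an explicit strongly invertible $\mathbb Z$-slice knot is not isotopy-equivariantly H-slice in any such manifold. Its symmetric pairs of slice disks stay inequivalent after all the stabilizations considered by Dai, Mallick and Taniguchi, without their fundamental group hypotheses.

## 1. Introduction

Manifolds are smooth and compact. Manifolds of dimension 3 and 4 are oriented, and their diffeomorphisms preserve orientation. Put $\mathbb F=\mathbb Z/2$.

A connected 4-manifold $W$ is *negative* if $H_1(W;\mathbb F)=0$ and $b^+(W)=0$. It is *positive* if $-W$ is negative, and *definite* in either case. The condition on $H_1$ is the convention of [ADMT], and we keep it throughout.

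An *equivariant filling* of $(Y,\tau)$ is a 4-manifold bounded by $Y$ over which $\tau$ extends as a diffeomorphism, of any order.

### Previous results

Nozaki, Sato and Taniguchi [NST] found homology spheres with no definite filling. Alfieri, Dai, Mallick and Taniguchi asked whether a *cork* boundary can have no *equivariant* definite filling [ADMT, §1.1.1]. In [DMT] this question is recorded as open, with a reference to Problem 3.74(b) of the K3 list.

The best partial answer I know is [ADMT, Theorem 1.2]. It excludes all negative fillings. It excludes positive fillings only when the extension acts by $\pm\mathrm{id}$ on $H_2(W;\mathbb Q)$.

For a strongly invertible knot, a *symmetric pair* consists of a slice disk $D\subset B^4$ and its image $\tau D$. Dai, Mallick and Taniguchi proved the following.

* [DMT, Theorem 1.2]. For some $\mathbb Z$-slice knot, every symmetric pair stays non-isotopic after summing with $n\mathbb{CP}^2$, or with $n$ *standard* projective planes, for any $n\in\mathbb Z$. The knot depends on an unspecified large integer.
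* [DMT, Theorem 1.5]. For another knot, symmetric pairs of *$\mathbb Z$-disks* survive summing with *simply connected* closed definite manifolds. They also survive summing with projective planes of one sign whose *exteriors have group $\mathbb Z/2$*.
* [DMT, Theorem 1.3] obstructs isotopy-equivariant H-sliceness in definite manifolds, one sign at a time. The authors have no knot to which it applies for both signs.

Mukohara [Mu] found further examples for one sign. Sano [Sa] used Khovanov homology to show that certain Whitehead doubles are not isotopy-equivariantly slice in $B^4$.

### New results

Let $K=\overline 9_{46}=P(-3,3,-3)$, with the strong inversion $\tau$ for which $S^3_1(K)$ is the Akbulut cork boundary with its cork involution. Put $Y_n=S^3_{1/n}(K)$. We write equivariant connected sums additively. Since $K$ is slice, every sum of the $\pm Y_n$ bounds a contractible manifold.

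**Theorem A.** *Let $Y=\sum_{n=1}^N a_nY_n$ with $a_N\ne0$.*

1. *If $Y$ has an equivariant negative filling, then $\sum a_n\le 0$.*
2. *If $a_N\cdot\sum a_n<0$, then $Y$ has no equivariant definite filling. In particular, the cork boundary $Y_2\#-Y_1\#-Y_1$ has none.*
3. *For $m>n\ge1$, the manifold $aY_m+bY_n$ has an equivariant definite filling if and only if $a(a+b)\ge0$.*

Let $Wh_i$ be the $i$-clasped Whitehead double, with the sign convention of [DMT].

**Theorem B.** *For $j\ge2$, the $\mathbb Z$-slice knot $L=Wh_j(K)\,\#\,-3Wh_1(K)$ has a strong inversion $\tau$ with the following property. Let $X$ be a connected 4-manifold with $\partial X=S^3$ and $H_1(X;\mathbb F)=0$. Let $F\subset X$ be a connected surface, orientable or not, with $\partial F=L$ and $[F]=0\in H_2(X,\partial X;\mathbb F)$. If $\tau$ extends to a diffeomorphism of $(X,F)$, then*
$$\left|2\sigma(X)-\tfrac12e(F)\right|\ \le\ 2b_2(X)+b_1(F)-2,$$
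*where $e(F)$ is the normal Euler number relative to the Seifert framing.*

**Corollary C.**

1. *$L$ is not isotopy-equivariantly H-slice in any definite 4-manifold, of either sign.*
2. *Let $D\subset B^4$ be any slice disk for $L$. Let $V$ be any closed negative (respectively positive) manifold. Let $P\subset S^4$ be a connected sum of $k\ge0$ arbitrarily knotted projective planes of Euler number $+2$ (respectively $-2$). Then $(B^4\#V,D\#P)$ and $(B^4\#V,\tau D\#P)$ are not diffeomorphic rel boundary.*
3. *Every symmetric pair of $\mathbb Z$-disks for $L$ is exotic and survives all these stabilizations.*

Taking $V=S^4$ or $k=0$, this contains Theorems 1.2 and 1.5 of [DMT], for a single explicit knot. Part 1 also covers disks that do not come from $B^4$.

**Method.** As in [NST, ADMT, DMT], we use a different obstruction for each sign. One is the invariant $r_0$ of [ADMT]. For the other, [ADMT] and [DMT] use Heegaard Floer homology, which requires control of the action on spin$^c$ structures. We replace it by Theorem A(1), which is the main new ingredient.

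There is an equivariant negative cobordism $Y_m\to Y_1$, and $r_0$ forbids one in the other direction when $m>1$. We show that a substitute exists if one allows correction terms containing a torus on which the bundle is nontrivial. We also show that such terms cannot destroy the obstruction for $Y_1$.

## 2. Results used

In the standard pretzel diagram, the two strong inversions of $K$ are rotations about perpendicular intersecting axes. Both exchange the outer columns and preserve the genus one pretzel surface. Each reverses the axis of the other, so equivariant sums of the $\pm Y_n$ do not depend on how the axes are oriented.

Involutions extend over 2-handles attached along invariant knots, or along exchanged pairs of equally framed knots [DHM, §5].

**(I1) Floer's TQFT** ([BD], [Do], [KM, §§4–5], [Sc, §4]). A closed connected 3-manifold $M$ with an unoriented 1-cycle $w$ is *admissible* if $w$ meets some oriented surface an odd number of times. It then has an instanton homology $I(M)$. This is a finite-dimensional $\mathbb F$-vector space with a relative $\mathbb Z/8$-grading and an absolute $\mathbb Z/2$-grading, and $I(-M)=I(M)^*$.

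Let $X$ be a connected 4-manifold with admissible boundary components, equipped with a surface $w$ bounded by their cycles. It induces a homogeneous multilinear map from its incoming ends to its outgoing end. This map depends only on the diffeomorphism type rel boundary and the mod 2 homology class of $w$ with its fixed boundary. We use the same letter for a cobordism and its map, and write $[X]$ when there is no incoming end.

Gluing along a connected admissible manifold corresponds to composition. If the result is closed and simply connected with $b^+>1$, the pairing is its degree zero Donaldson invariant mod 2. A cobordism $M\to M'$ with $b_1(M)=b_1(M')$ has parity $\frac12(\chi+\sigma)$.

**(I2) Floer's exact triangle** ([BD], [Sc, Theorem 2.1]). Let $S=S^3_0(K)$, with cycle the core $\kappa$ of the surgery torus, and put $Y_0=S^3$. For $n\ge1$ define two equivariant cobordisms:

* $J_n:S\to Y_n$ attaches a $(-n)$-framed 2-handle along $\kappa$.
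* $W_n:Y_n\to Y_{n-1}$ attaches a $(-1)$-framed 2-handle along a meridian of $\kappa$. It is negative.

Summing an admissible $M$ into the knot exterior gives an exact sequence
$$\cdots\to I(S\#M)\xrightarrow{J_n}I(Y_n\#M)\xrightarrow{W_n}I(Y_{n-1}\#M)\to I(S\#M)\to\cdots$$
Without $M$, the triangle identifies $I(S)$, as a relatively graded space, with Floer's irreducible homology of $Y_1$.

We need to know the bundles. Let $R\subset S$ be the invariant torus obtained by capping off the pretzel surface. The cocore of $J_n$ and the core of $W_n$ form a $(-1)$-sphere $e$. We have $J_n\cup W_n=J_{n-1}\#\overline{\mathbb{CP}}^2$, with $H_2$ generated by $R$ and $e$.

In the triangle, $w\cdot e$ is odd [Sc, §3.4]. The surface $w$ in $J_n$ is the core, up to adding $R$, so it already meets $e$ oddly. The generator of $H_2(W_n)$ also meets $e$ oddly. Hence $W_n$ carries $w=\emptyset$. We write $W_n'$ for the same manifold with $w$ the generator. All these mod 2 classes are $\tau$-invariant.

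**(I3) The Akbulut cork** $C$ has boundary $(Y_1,\tau)$; see [ADMT, §7]. It embeds in $K3\#\overline{\mathbb{CP}}^2$ so that regluing by $\tau$ gives $3\mathbb{CP}^2\#20\overline{\mathbb{CP}}^2$ ([Ak], [GS, §9.3]). Floer's homology of $Y_1$ is $\mathbb Z$ in each odd degree mod 8 and zero in even degrees [Sav].

**(I4) Donaldson invariants** [DK, Chapter 9]. For $w\in H_2(K3)$ with $w^2\equiv2\pmod4$, the degree zero invariants of $K3$ and of its blow-up are $\pm1$. The invariants of $3\mathbb{CP}^2\#20\overline{\mathbb{CP}}^2$ vanish.

**(I5) The invariant $r_0(Y,\tau)\in(0,\infty]$** [ADMT, Theorem 1.1, §2.2, §6, Lemma 7.1].

* It is nondecreasing along equivariant negative cobordisms, and equals $\infty$ if $Y$ has an equivariant negative filling.
* $r_0(Y\#Y')\ge\min\{r_0(Y),r_0(Y')\}$.
* If $K'$ is strongly invertible and $r_0(S^3_1(K'))<\infty$, then $r_0(S^3_{1/n}(K'))$ strictly decreases for $n\geq1$, and $r_0(-S^3_{1/n}(K'))=\infty$.
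* $r_0(Y_1)<\infty$.

These have the following known consequence.

> $(\ast)$ If $A_n=S^3_{1/n}(K')$ satisfies $r_0(A_1)<\infty$, and $a_N>0$, then $A=\sum_{n\le N}a_nA_n$ has no equivariant negative filling.

Indeed, $A_N$ is equivariantly homology cobordant to $A-(a_N-1)A_N-\sum_{n<N}a_nA_n$. If $r_0(A)=\infty$, every summand here has $r_0>r_0(A_N)$, contradicting the connected sum inequality.

## 3. Fillings modulo odd tori

An *odd torus* in a 3- or 4-manifold is an embedded torus with trivial normal bundle that meets $w$ transversally once. In a 4-manifold its neighbourhood is a copy of $c=T^2\times D^2$ with $w=pt\times D^2$, and also a copy of $-c$.

Put $T=\partial c$. It has two flat connections, both nondegenerate, whose degrees differ by 4. So $I(T)=\mathbb F\rho\oplus\mathbb F\rho'$. We normalize the $\mathbb Z/2$-grading so that $I(T)$ is even. The manifold $c$ has a unique flat connection, and it is regular. Let $\rho$ be its limit. Then $[c]=\rho$, and $[-c]\in I(T)^*$ is the coefficient of $\rho$.

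The next lemma is a mod 2 form of a familiar fact about definite summands.

**Lemma 1.** *If $V$ is closed and negative, then $[c\#V]=\rho$. Hence summing with $V$ does not change the map of a cobordism that contains an odd torus.*

*Proof.* Since $b_1(V)=b^+(V)=0$, summing with $V$ does not change the index. So the index zero moduli space consists of flat connections with limit $\rho$. Normalizing the holonomies on $T^2$ to be $\mathbf i,\mathbf j$ identifies it with $\mathrm{Hom}(\pi_1V,SU(2))$. The trivial homomorphism is a regular point and contributes $1$. Let $\mathcal Z$ be the compact remainder.

The group $G=H^1(T^2;\mathbb F)$ acts on the configuration space and preserves the equation. On $\mathcal Z$ it acts by conjugation by $\mathbf i,\mathbf j,\mathbf k$. A fixed point of $G$ would be a nontrivial homomorphism to $\{\pm1\}$, and there is none.

An equivariant finite-dimensional reduction presents $\mathcal Z$ as the zero set of an equivariant section of a rank $d$ bundle over a $d$-dimensional $G$-manifold without fixed points. The contribution of $\mathcal Z$ is the integral of the compactly supported equivariant Euler class, which lies in $H^0(BG;\mathbb F)$. By Borel localization this integral is torsion over the polynomial ring $H^*(BG;\mathbb F)$, so it vanishes.

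For the last statement, remove a neighbourhood of the torus and use gluing. ∎

For any closed connected $Y$ with a 1-cycle, put $H(Y)=I(Y\#T)$. This is Kronheimer and Mrowka's framed instanton homology, in its $\mathbb Z/8$-graded form.

Let $c_*=([0,1]\times Y)\natural c$, a cobordism from $Y$ to $Y\#T$. Let $c^*=-c_*$, read as a cobordism from $Y\#T$ to $Y$. The composite cobordism $\Phi=c_*c^*$ acts on $H(Y)$ even when $Y$ is not admissible. It has $\chi=-2$ and $\sigma=0$, so it reverses parity. In particular,
$$\Phi=0\quad\text{on }H(S^3)=I(T).\tag{1}$$

**Lemma 2.** *If $M$ contains an odd torus, there are cobordisms $r:M\#T\to M$ and $s:M\to M\#T$ with $rc_*=c^*s=\mathrm{id}$.*

*Proof.* Place the torus at the middle level of $[0,1]\times M$, and join it to the incoming end by an arc. A neighbourhood of the incoming end, the arc and the torus is $c_*$. Let $r$ be its complement, and let $s=-r$. ∎

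Now let $Y$ be a homology sphere, with empty cycle. A *labelled filling* of $Y$ is a connected cobordism $(X,w)$ to $Y$ from a possibly empty union of admissible manifolds, each labelled by a Floer class. It determines a class $[X\natural c]\in H(Y)$.

Let $\mathcal V(Y)$ be the $\mathbb F$-span of all labelled fillings, modulo the kernel of $X\mapsto[X\natural c]$. We regard it as a subspace of $H(Y)$. Let $\mathcal N(Y)\subset\mathcal V(Y)$ be spanned by the labelled fillings that contain an odd torus.

**Lemma 3.**

1. *$\mathcal V(Y)$ does not depend on where $T$ is attached. Any connected cobordism $U:Y\to Y'$, possibly with further labelled inputs, induces a map $\mathcal V(Y)\to\mathcal V(Y')$ that takes $\mathcal N$ to $\mathcal N$.*
2. *Boundary sum induces a bilinear map $\mathcal V(Y)\times\mathcal V(Y')\to\mathcal V(Y\#Y')$. The result lies in $\mathcal N$ if either factor does.*
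3. *$\mathcal N(S^3)=0$.*

*Proof.* (1) Choose any framed arc in $U$ between the two attaching balls. Sum $U$ with $[0,1]\times T$ along this arc. The resulting map sends $[X\natural c]$ to $[(U\circ X)\natural c]$ for every $X$, so it preserves the relations. Taking $U=[0,1]\times Y$ gives the independence. An odd torus in $X$ remains one in $U\circ X$.

(2) Apply (1) in each variable.

(3) Let $X$ fill $S^3$ and contain an odd torus. Write $X\cup B^4=X'\cup_T(-c)$. Then $[X\natural c]=\Phi[X']$, which vanishes by (1). ∎

An involution $\tau$ of $Y$ acts on $\mathcal V(Y)$ by changing the boundary identification.

**Definition.** Write $(Y,\tau)\in\mathcal P$ if $\mathcal V(Y)$ contains a $\tau$-invariant element $W+n$, where $n\in\mathcal N(Y)$ and $W$ is a negative filling of $Y$ with $w=\emptyset$. The filling $W$ need not be equivariant.

A manifold with an equivariant negative filling lies in $\mathcal P$. By Lemma 3, $\mathcal P$ is closed under equivariant connected sum and is preserved along equivariant negative cobordisms. In particular, a summand $Y\#-Y$ can be inserted or cancelled. So $\mathcal P$ determines a submonoid of the free abelian group on the $Y_n$.

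## 4. The surgeries on $K$

We first fix a symmetric model for $T$. Apply Lemma 2 to the invariant odd torus $R\subset S$, using the involution $\mathrm{id}\times\tau$ of $[0,1]\times S$. Take the arc to be vertical over a fixed point $y_0\in R$ in the knot exterior. Such a point exists because $\tau$ fixes an arc of the Seifert surface.

This gives an involution $t$ of $c$ and of $T$, and an involution $\tau\#t$ of $S\#T$, for which $c_*$, $r$ and $s$ are equivariant. Form each $Y_n\#T$ at $y_0$ in the same way.

We denote the action of $\tau\#t$ on $H$ by $\tau$, and put $\omega=1+\tau$. We use four elementary facts.

* Since $t$ extends over $c$, this action restricts to the natural one on $\mathcal V(Y_n)$.
* On $H(S^3)$ the action is homogeneous and fixes $\rho$. So $\omega=0$ there.
* The maps $J_n,W_n,W_n'$ commute with $\tau$.
* They also commute with $\Phi$, because the cobordisms are products near $y_0$.

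Put $x=[C\natural c]\in H(Y_1)$. By Lemma 1, $W_1x=\rho$. Since $W_1$ is nonzero, homogeneous and equivariant, $\tau$ preserves the $\mathbb Z/8$-grading of $H(Y_1)$.

**Lemma 4.** *If $M$ contains an odd torus, then $J_1$ is injective on $I(S\#M)$. Moreover, $\omega=0$ on $I(S)$.*

*Proof.* The punctured cork followed by $W_1$ gives the cobordism $([0,1]\times M)\#V$, with $V$ closed and negative. By Lemma 1 it induces the identity. So $W_1$ is onto $I(M)$, and exactness makes $J_1$ injective.

By Lemma 2, the homogeneous equivariant map $J_1c_*:I(S)\to H(Y_1)$ is therefore injective. Hence $\tau$ preserves the grading of $I(S)$. By (I2) and (I3), each graded piece has dimension at most one over $\mathbb F$, so $\tau$ is the identity. ∎

**Lemma 5.** *If $v\in\mathcal V(Y_1)$ and $W_1v=0$, then $v=J_1c_*z$ for some $z\in I(S)$.*

*Proof.* Attach two copies of $T$ in the knot exterior: $T_1$ at $y_0$, and $T_2$ elsewhere. Let $c_1,c_2$ denote the corresponding cobordisms $c_*$.

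The element $v$ gives classes $v_i\in I(Y_1\#T_i)$ with $c_2v_1=c_1v_2$. Both lie in $\ker W_1$ by Lemma 3(1), so $v_i=J_1u_i$ with $u_i\in I(S\#T_i)$. Lemma 4, with $M=T_1\#T_2$, gives $c_2u_1=c_1u_2$.

Construct a left inverse $r_2$ of $c_2$ as in Lemma 2, using a parallel copy of $R$ and an arc that both avoid $[0,1]\times y_0$. Then $r_2$ is a product near $y_0$, so it commutes with $c_1$. Hence $u_1=r_2c_2u_1=c_1(r_2u_2)$. ∎

The next lemma adapts the use of Donaldson invariants in [Ak, Sav, ADMT].

**Lemma 6.** $\omega x\ne0$.

*Proof.* Choose classes $a,b\in H_2(K3)$ with $a^2=b^2=0$ and $a\cdot b=1$. Represent $w=a+b$ and $a$ by surfaces in the complement of $C\subset K3\#\overline{\mathbb{CP}}^2$, with the second one connected. Let $\nu$ be a tubular neighbourhood of the second surface. Then $M=\partial\nu$ is admissible. Put
$$u=[C\natural\nu]+[(\tau C)\natural\nu]\in I(Y_1\#M).$$
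By (I3) and (I4), $u$ pairs to $1$ with the complement of $C\natural\nu$. So $u\ne0$.

Since $\tau$ extends over $W_1$, we have $W_1u=0$. Thus $u=J_1y$ for some nonzero $y\in I(S\#M)$. The manifold $S\#M$ contains the odd torus $R$, so $c_*y\ne0$ by Lemma 2. Lemma 4, applied to $M\#T$, gives $c_*u=J_1c_*y\ne0$.

Finally, $c_*u$ is the image of $\omega x$ under boundary sum with $\nu$. ∎

Let $E=W_1\cup B^4$. This is an equivariant negative filling of $-Y_1$. Put
$$\lambda=[E\natural(-c)]\in I(-Y_1\#-T)=H(Y_1)^*.$$
Then $\lambda(y)$ is the coefficient of $\rho$ in $W_1y$.

**Proposition 7.** *The functional $\lambda$ vanishes on all $\tau$-invariant vectors. Hence $\lambda=\omega\phi$ for some $\phi\in I(-Y_1\#-T)$, and $Y_1\notin\mathcal P$.*

*Proof.* Suppose $\omega y=0$ and $\lambda(y)=1$. Replace $y$ by its component in the degree of $x$. Then $W_1y=\rho=W_1x$, so $y=x+J_1u$ for some $u\in H(S)$.

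By Lemmas 5 and 6, $\omega x=J_1c_*z$ with $z\ne0$. Since $J_1$ is injective, $\omega y=0$ gives $c_*z=\omega u$. Applying the equivariant map $r$ and Lemma 4, we get
$$z=r\omega u=\omega(ru)=0,$$
a contradiction.

The annihilator of $\ker\omega$ is the image of the transpose of $\omega$. This gives $\phi$.

Finally, any element $W+n$ as in the definition of $\mathcal P$ satisfies $W_1(W+n)=\rho$, by Lemmas 1 and 3(3). So $\lambda(W+n)=1$, and $W+n$ is not invariant. ∎

Let $C_m$ be a contractible filling of $Y_m$, and put $x_m=[C_m\natural c]$.

**Proposition 8.** *For each $m\ge1$ there is $g\in H(Y_m)$ with $\omega g=0$ and $\Phi g=\omega x_m$.*

*Proof.* We first compare $H(Y_m)$ with $H(Y_1)$, by a blow-up argument like those in [BS].

In the composite $W_n'J_n$, the surface $w$ meets $e$ evenly. So it is homologous to the surface of $J_{n-1}$, up to adding $R$. Adding $R$ amounts to precomposing with an involution of $H(S)$. By Lemma 1 the blow-up has no effect. So for $n\ge2$, the map $W_n'J_n$ equals $J_{n-1}$ precomposed with an automorphism.

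Put $G_m=W_2'\cdots W_m'$. Since $J_1$ is injective, every $J_m$ is injective, and $G_m$ maps $\operatorname{im}J_m$ isomorphically onto $\operatorname{im}J_1$. The triangles therefore become short exact sequences
$$0\to H(S)\xrightarrow{J_m}H(Y_m)\xrightarrow{W_m}H(Y_{m-1})\to0.$$

Define $\Psi_m:H(Y_m)\to H(Y_1)^{\oplus m}$ by $\Psi_1=\mathrm{id}$ and $\Psi_m=(\Psi_{m-1}W_m,\,G_m)$. By induction, $\Psi_m$ is injective. Its components $f_1,\dots,f_m$ are cobordism maps. They preserve parity, preserve $\mathcal V$, and commute with $\tau$ and $\Phi$.

Since $H(S^3)$ is even, $\operatorname{im}J_1=\ker W_1$ contains $H(Y_1)_{\rm odd}$. The short exact sequences then give $\dim H(Y_m)_{\rm odd}=m\dim H(Y_1)_{\rm odd}$. Hence $\Psi_m$ is bijective on odd parts.

Each $v_k=f_k\omega x_m$ is an even element of $\mathcal V(Y_1)$. It satisfies $W_1v_k=\omega W_1f_kx_m=0$. By Lemma 5, $v_k=J_1c_*z_k$ for some $z_k\in I(S)$. The vector $J_1sz_k$ is invariant by Lemma 4, and
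$$\Phi J_1sz_k=J_1c_*c^*sz_k=v_k.$$
Its odd part $g_k$ has the same two properties.

Choose $g$ with $f_kg=g_k$ for all $k$. Then $\Psi_m$ kills both $\omega g$ and $\Phi g+\omega x_m$, so both vanish. ∎

**Proposition 9.** $Y_m-Y_1\in\mathcal P$ *for every $m\ge1$.*

*Proof.* Take the product cobordisms on $Y_m\#T$ and on $-Y_1\#-T$. Glue their outgoing ends along the punctured copies of $T$, by the identity. The result $Q$ is an equivariant cobordism with these two inputs and output $Y_m\#-Y_1$. It contains an odd torus.

Filling the second input with $E\natural(-c)$ turns $Q$ into $c^*\natural E$. The equation $\Phi g=\omega x_m$ says exactly that the labelled filling $c^*(g)$ equals $\omega C_m$ in $\mathcal V(Y_m)$. Hence
$$Q(g,\lambda)=c^*(g)\,\natural\,E=(\omega C_m)\,\natural\,E.$$

Put $v=C_m\natural E+Q(g,\phi)$. The first term is a negative filling, and the second lies in $\mathcal N$. Since $E$ and $g$ are invariant,
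$$\omega v=(\omega C_m)\natural E+Q(g,\omega\phi)=(\omega C_m)\natural E+Q(g,\lambda)=0.\qquad∎$$

### Proof of Theorem A

Write $Y\le Y'$ if $Y'-Y$ has an equivariant negative filling. Suppose a negative cobordism $Y\to Y'$ carries an involution with a fixed arc joining its ends. Drilling out the arc shows that $Y\le Y'$. The cobordisms $W_n$ thus give $Y_m\le Y_n\le0$ for $m\ge n$.

(1) By this and Proposition 9, $\mathcal P$ contains $-Y_1$ and $\pm(Y_n-Y_1)$ for all $n$. If $Y$ has an equivariant negative filling, then $Y\in\mathcal P$, and hence $(\sum a_n)Y_1\in\mathcal P$. If $\sum a_n\ge1$, adding copies of $-Y_1$ gives $Y_1\in\mathcal P$. This contradicts Proposition 7.

(2) Reversing orientation if necessary, assume $a_N>0>\sum a_n$. Then $(\ast)$ excludes negative fillings. Part (1), applied to $-Y$, excludes positive fillings.

(3) Necessity is (2). For sufficiency we may assume $a\le0$ and $a+b\le0$. Then
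$$aY_m+bY_n=|a|(Y_n-Y_m)+|a+b|(-Y_n),$$
which has an equivariant negative filling. ∎

## 5. Branched covers of Whitehead doubles

Let $K_2=K\#K^r$, summed at a chosen fixed point of $K$, with the strong inversion $\tau\#\tau^r$. Put $Z_m=S^3_{1/m}(K_2)$. The rotation exchanging the two summands commutes with this inversion and reverses its axis. So equivariant sums of the $\pm Z_m$ are also unambiguous.

By [DMT, §2], $Wh_i(K)$ is strongly invertible and its double branched cover is $Z_{2i}$. One of the two lifts of its inversion is the involution induced by $\tau\#\tau^r$.

We bound $Z_m$ on both sides by sums of the $Y_n$. All cobordisms in this section carry involutions, and are products near some fixed point in the knot exterior. So they have the fixed arcs needed for the relation $\le$.

A cobordism as in the next lemma is drawn in [DMT, §7]. We include an argument.

**Lemma 10.** *$Z_m\le Y_1$ for all $m\ge1$, and $r_0(Z_1)<\infty$.*

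*Proof.* Change one crossing in each outer column of $K$. This gives $P(-1,3,-1)$, the figure-eight knot. The two crossing circles are exchanged by $\tau$ and have linking number zero with $K$ and with each other. They carry the same surgery coefficient $\eta=\pm1$.

The figure-eight knot arises from one Borromean ring by $(+1,-1)$-surgery on the other two. Its group of orientation-preserving symmetries is $(\mathbb Z/2)^2$, induced by the rotations that preserve each ring. So the two dual circles are invariant under each of its strong inversions. They are unknotting circles of opposite signs, each with linking number zero with the knot. Choose the one of sign $\eta$.

These three 2-handles unknot $K$ equivariantly. They give an equivariant cobordism $Y_1\to S^3$ with $H_1=0$ and intersection form $\eta I_3$. If $\eta=+1$, reversing it would give an equivariant negative filling of $Y_1$, which is impossible. So $\eta=-1$.

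Now attach the same handles to the second summand of $K_2$. The unknot has a unique strong inversion, so we get an equivariant negative cobordism $Z_1\to Y_1$. Precompose it with the standard cobordisms $Z_m\to\dots\to Z_1$, and apply (I5). ∎

The next lemma is in the spirit of the cobordisms of Owens and Strle [OS] for surgeries on connected sums.

**Lemma 11.** $Y_{2m+1}+Y_{2m}\le Z_m$ *for all $m\ge1$.*

*Proof.* Put $a=2m+1$ and $b=2m$. Attach a 0-framed handle $h=D^2\times D^2$ to $B^4$ along $K_2=\partial D^2\times0$. The involution acts on $h$ by complex conjugation in both factors. We arrange that the summing sphere of $K_2$ meets it at $\pm i\in\partial D^2$.

Let $N$ be obtained from $S^3_0(K_2)$ by surgery on the meridians $\mu_\pm=\{\pm\varepsilon\}\times\partial D^2$, with framings $-a$ and $-b$.

*A cobordism $N\to Z_m$.* Let $X$ be $B^4\cup h$ with a $(-m)$-framed handle attached along $0\times\partial D^2$. Then $\partial X=Z_m$, $H_1(X)=0$ and $b^+(X)=1$. The two handles form a disk bundle of Euler number $-m$ over a sphere. The core of $h$ is a fibre.

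This bundle has a small equivariant section $\xi$ that equals $\varepsilon$ over the hemisphere $0\times D^2$ and has $m$ transverse zeros, all at fixed points. To construct it over the other hemisphere, use a real polynomial with $m$ distinct small real roots, in a suitable coordinate.

The graphs of $\xi$ and $-\xi$ are invariant spheres of square $-m$ that meet in $m$ points. Near each such point, choose complex coordinates compatible with the orientation of $X$, in which the spheres are the axes and the involution is conjugation. Blow up these $m$ points, and one further fixed point on the first sphere. This gives $\hat X=X\#(m+1)\overline{\mathbb{CP}}^2$ with an involution. It contains disjoint invariant spheres of squares $-a$ and $-b$.

Let $X'\subset\operatorname{int}\hat X$ be an invariant regular neighbourhood of a slightly shrunken $B^4$, the extended core of $h$, and these two spheres. Then $\partial X'=N$, and the intersection form of $X'$ is
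$$\begin{pmatrix}0&1&1\\1&-a&0\\1&0&-b\end{pmatrix}.$$
This form has $b^+=1$ and odd determinant $a+b$. So $N$ is an $\mathbb F$-homology sphere. By Mayer–Vietoris and additivity of $b^+$, the equivariant cobordism $\hat X\setminus\operatorname{int}X'$ is negative.

*A cobordism $Y_a\#Y_b\to N$.* The summing annulus of $K_2$, together with $[-i,i]\times\partial D^2$, is an invariant torus in $S^3_0(K_2)$. The involution acts on it elliptically. The torus splits $S^3_0(K_2)$ into two equivariant copies of the exterior of $K$, with their longitudes identified. One copy contains $\mu_+$ and the other contains $\mu_-$.

Choose an invariant longitude $\ell$ on the torus. Surgery on $\ell$ with the surface framing gives the equivariant connected sum of the two longitudinal fillings. After the surgeries on $\mu_\pm$, these summands are $Y_a$ and $Y_b$. Their involutions agree with $\tau$ on the knot exteriors, so they are the standard ones.

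Read backwards, this is an equivariant 2-handle cobordism $Y_a\#Y_b\to N$. In the split surgery diagram of $Y_a\#Y_b$, the handle is attached along a 0-framed unknot linking each copy of $K$ once. So the cobordism has $H_1=0$ and intersection form $\langle-a-b\rangle$.

The composite of the two cobordisms is negative, because $N$ is an $\mathbb F$-homology sphere. ∎

**Proposition 12.** *For $j\ge2$, the manifold $Z_{2j}-3Z_2$ has no equivariant definite filling.*

*Proof.* Lemma 10 and $(\ast)$ exclude negative fillings. A positive filling would give $Z_{2j}\le3Z_2$. By Lemmas 10 and 11,
$$Y_{4j+1}+Y_{4j}\ \le\ Z_{2j}\ \le\ 3Z_2\ \le\ 3Y_1.$$
So $3Y_1-Y_{4j}-Y_{4j+1}$ would have an equivariant negative filling. Its coefficients sum to $1$, contradicting Theorem A(1). ∎

## 6. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* Whitehead doubles of slice knots are $\mathbb Z$-slice [GHKP, Proposition 2.1]. Hence $L$ is $\mathbb Z$-slice.

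The two lifts of a strong inversion to the double branched cover fix the preimages of the two half-axes, one each. On each summand of $L$, choose the half-axis corresponding to the lift used in §5. Form the equivariant connected sum using these half-axes. Then one lift of $\tau$ to the double branched cover of $L$ is the involution of $Z_{2j}-3Z_2$.

The hypotheses give $H^1(X\setminus F;\mathbb F)=\mathbb F$. So there is a unique double cover $\tilde X$ branched along $F$. Isotope the given diffeomorphism, rel boundary, to be a bundle map near $F$. It then lifts to $\tilde X$. After composing with the deck transformation if necessary, $\tilde X$ is an equivariant filling of $Z_{2j}-3Z_2$.

The transfer sequence
$$H_1(X,F;\mathbb F)\to H_1(\tilde X;\mathbb F)\to H_1(X;\mathbb F)$$
shows that $H_1(\tilde X;\mathbb F)=0$. Counting Euler characteristics gives $b_2(\tilde X)=2b_2(X)+b_1(F)$. Cap off with a slice disk, whose branched cover is a rational ball. The $G$-signature theorem then gives $\sigma(\tilde X)=2\sigma(X)-\frac12e(F)$.

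By Proposition 12, the nondegenerate intersection form of $\tilde X$ is indefinite. So $|\sigma(\tilde X)|\le b_2(\tilde X)-2$. ∎

*Proof of Corollary C.* (1) By isotopy extension, an isotopy-equivariant H-slice disk is preserved by some extension of $\tau$. It has $e=b_1=0$. Theorem B gives $|\sigma(X)|<b_2(X)$, so $X$ is not definite.

(2) The rotation of $B^4$ induces a diffeomorphism $(B^4\#V,D\#P)\to(B^4\#V,\tau D\#P)$ extending $\tau$. Local orientations at the summing point do not matter, because $P$ is nonorientable when $k>0$. If the two pairs were diffeomorphic rel boundary, $\tau$ would extend over the first pair. For that pair, with the stated signs,
$$\left|2\sigma-\tfrac12e\right|=2b_2(V)+k=2b_2+b_1.$$
This contradicts Theorem B.

(3) Any two $\mathbb Z$-disks for $L$ are topologically isotopic rel boundary [CP]. Now apply (2). ∎
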